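# The Gradient Flow of Tangent-Point Energies and Integral Menger Curvature

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the negative $L^2$-gradient flow of a tangent-point energy or an integral Menger curvature, in the non-degenerate subcritical range, plus a positive multiple of the length. Every embedded $C^1$ curve of finite energy is the initial datum of a unique solution. This solution is smooth for positive times, exists forever, and converges to a critical point. As an application, every non-trivial knot class contains at least two critical shapes, and at least three unless it is the class of a torus knot.

## 1. Introduction

Suppose that a knot repels itself and relaxes against friction. Does it stay smooth? Does it come to rest? And how many different shapes are there in which it can rest?

Write $\mathbb T=\mathbb R/\mathbb Z$. For a space $X$ of $C^1$ maps $\mathbb T\to\mathbb R^n$, $n\ge2$, let $X_{ir}$ be the subset of injective regular curves. The oldest geometric models of self-repulsion are O'Hara's energies [19]

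$$E^\alpha(\gamma)=\iint\Big(\frac1{|\gamma(x)-\gamma(y)|^\alpha}-\frac1{d_\gamma(x,y)^\alpha}\Big)\,ds_x\,ds_y ,$$

where $d_\gamma$ is the distance along the curve. For $\alpha\in(2,3)$, Blatt [1] proved that the $L^2$-gradient flow of $E^\alpha+\lambda L$, with $L$ the length and $\lambda>0$, exists for all time and converges.

Two other families go back to Gonzalez and Maddocks [16]. They are built from circles that are tangent to the curve or pass through three of its points. Blatt and Reiter [2, 3] decoupled the exponents in their numerators and denominators and singled out the non-degenerate members

$$\mathrm{TP}^p(\gamma)=\iint\frac{|P^\perp_{\gamma'(x)}(\gamma(y)-\gamma(x))|^2}{|\gamma(y)-\gamma(x)|^p}\,ds_x\,ds_y,$$

$$\mathrm M^p(\gamma)=\iiint\frac{|(\gamma(y)-\gamma(x))\wedge(\gamma(z)-\gamma(x))|^2}{\big(|\gamma(x)-\gamma(y)|\,|\gamma(y)-\gamma(z)|\,|\gamma(z)-\gamma(x)|\big)^p}\,ds_x\,ds_y\,ds_z .$$

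Here $P^\perp_a$ is the orthogonal projection onto $a^\perp$. Throughout this article, $E$ and $\sigma$ are taken from one row of the following table, and $F=E+\lambda L$ with $\lambda>0$.

| $E$ | range | $\sigma$ |
|---|---|---|
| tangent-point energy $\mathrm{TP}^p$ | $4<p<5$ | $(p-1)/2$ |
| integral Menger curvature $\mathrm M^p$ | $7/3<p<8/3$ | $3p/2-2$ |
| O'Hara's energy $E^\alpha$ | $2<\alpha<3$ | $(\alpha+1)/2$ |

In each row $\sigma\in(\frac32,2)$. An embedded $C^1$ curve parameterized by arc length has finite energy exactly if it lies in $H^\sigma$ (see [1, 2, 3]).

Tangent-point energies are used in computer graphics to untangle curves [22], and several flows for the first two rows have been studied:

- Knappmann, Schumacher, Steenebrügge and von der Mosel [17] constructed a Hilbert gradient flow for $\mathrm M^p$.
- Matt, Steenebrügge and von der Mosel [18] obtained Banach gradient flows for all three families.
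- Freches, Schumacher, Steenebrügge and von der Mosel [14] studied the Palais–Smale condition and the associated Hilbert gradient flows.
- Döhrer and Freches [9] proved that $\mathrm{TP}^p$ is analytic on $H^\sigma_{ir}$ and that its Sobolev gradient flow converges.

All of these flows take the gradient with respect to a Sobolev metric. The $L^2$-gradient flow

$$\partial_t\gamma=-\nabla F(\gamma),\qquad DF(\gamma)\varphi=\int\langle\nabla F(\gamma),\varphi\rangle\,ds, \tag{1.1}$$

is instead a degenerate parabolic, non-local system of order $2\sigma\in(3,4)$. To our knowledge, not even short time existence was known for $\mathrm{TP}^p$ or $\mathrm M^p$. Our main result answers the first two questions.

**Theorem 1.1.** *Let $\gamma_0\in H^\sigma_{ir}$. There is a smooth family of embedded curves $\gamma_t$, $t\in(0,\infty)$, that solves (1.1), satisfies $F(\gamma_t)\le F(\gamma_0)$, and converges after re-parameterization to $\gamma_0$ in $C^1$ as $t\downarrow0$. Up to a time-independent re-parameterization, it is the only solution of bounded energy that attains $\gamma_0$ in this sense. If $\gamma_0$ is smooth, the family can be taken smooth up to $t=0$.*

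*Moreover, there are a smooth embedded critical point $\gamma_\infty$ of $F$ and $a>0$ such that*
$$\|\gamma_t-\gamma_\infty\|_{C^k}\le C_k\,t^{-a}\qquad\text{for all }t\ge1,\ k\in\mathbb N .$$

The first two rows of the table are the point of this theorem. We include O'Hara's energies, for which existence and convergence are due to Blatt, because the proof covers them and our second result applies to them as well. The degenerate energies, in which the square in the numerator is replaced by another power, are not treated here. Neither are the scale-invariant endpoints of the table.

Regarding the third question, several critical knots in one class have been found by imposing symmetries, notably for torus knots; see Gilsbach and von der Mosel [15], and [4] for the Möbius energy. The flow gives a result that needs no symmetry.

**Theorem 1.2.** *Let $n=3$. Every non-trivial tame knot class contains at least two smooth critical points of $F$ whose images are not similar. Unless it is the class of a torus knot, it contains at least three pairwise non-similar ones.*

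The strategy is that of [1]. The energy bounds a norm that is stronger than the scale-invariant one. Since the gradient is quasilinear, interpolation then absorbs every term but the leading one. Analyticity finally gives a Łojasiewicz–Simon inequality.

In [1] the quasilinear structure is extracted from an explicit formula for the gradient. We never compute the gradient. Instead, we show that the energy is a quadratic form on $H^\sigma$ whose coefficients depend analytically on the curve in the $C^1$-topology. All estimates for derivatives of the gradient then follow by differentiating the invariance under shifts of the parameter. This use of invariance to obtain regularity goes back to Ebin and Marsden [10].

Sections 2, 3 and 4 treat short time existence, long time existence and convergence. Theorem 1.2 is proved in Section 5.

## 2. Short Time Existence

We write $\|\cdot\|_r$ for the norm of $H^r(\mathbb T)$ and $\langle\cdot,\cdot\rangle$ for the pairing that extends the scalar product of $L^2(dx)$. We fix $\eta\in(0,\sigma-\frac32)$, so that
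$$\|\varphi\|_{C^1}\le C\|\varphi\|_{\sigma-\eta}.$$
The standard inequalities that we use are listed in Appendix A.

### 2.1. Quasilinear Structure of the Energy

**Theorem 2.1 (Quasilinear structure).** *On $H^\sigma_{ir}$ we have $F(\gamma)=B_\gamma(\gamma,\gamma)+Z(\gamma)$, where:*

*(a) $Z$ is real analytic on $C^1_{ir}$, and $\gamma\mapsto B_\gamma$ is real analytic from $C^1_{ir}$ to the space of bounded symmetric bilinear forms on $H^\sigma$. Each $B_\gamma$ is positive semidefinite.*

*(b) For each $\gamma\in C^1_{ir}$ there is $c_0>0$ with the following property. If $\tau$ is a smooth unit vector field with $|\tau-\gamma'/|\gamma'||\le\frac14$, then there is $C=C(\gamma,\tau)$ such that*
$$B_\gamma(\varphi,\varphi)\ge c_0\|\varphi\|_\sigma^2-C\|\varphi\|^2_{C^1}\qquad\text{for all }\varphi\in H^\sigma\text{ with }\varphi\cdot\tau=0 .$$

*Proof.* Write $\varphi[x,y]=\int_0^1\varphi'(x+\theta(y-x))\,d\theta$ for the difference quotient. In each case the form will be
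$$B_\gamma(\varphi,\psi)=\int_{\mathbb T}\int_D\big(M_\gamma R_\varphi\big)\cdot\big(M_\gamma R_\psi\big)\,d\mu(z)\,dx ,$$
with a matrix $M_\gamma(x,z)$ and a vector $R_\varphi(x,z)$. Each parameter $z\in D$ has a size $r$.

*Tangent-point energy.* Take $z=w\in[-\frac12,\frac12]$, $r=|w|$, $d\mu=|w|^{2-p}dw$, $Z=\lambda L$, and
$$R_\varphi=\varphi[x,x+w]-\varphi'(x),\qquad M_\gamma=\frac{(|\gamma'(x)||\gamma'(x+w)|)^{1/2}}{|\gamma[x,x+w]|^{p/2}}\,P^\perp_{\gamma'(x)} .$$

*Menger curvature.* Three points divide $\mathbb T$ into three arcs. Label the points $x-v$, $x$, $x+w$ so that $x$ is not an endpoint of the longest arc. Then $z=(v,w)$ ranges over
$$D=\{v,w\ge0,\ 1-v-w\ge\max(v,w)\},$$
and we set $r=v+w$. Let $d_+=\gamma[x,x+w]$, $d_-=\gamma[x-v,x]$ and $d_0=\gamma[x-v,x+w]$. The wedge product in $\mathrm M^p$ has norm $vw\,|d_+|\,|P^\perp_{d_+}(d_+-d_-)|$. So we take $d\mu=(vw)^{2-p}(v+w)^{-p}dv\,dw$, $Z=\lambda L$, and
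$$R_\varphi=\varphi[x,x+w]-\varphi[x-v,x],\qquad M_\gamma=\frac{(6|\gamma'(x-v)||\gamma'(x)||\gamma'(x+w)|)^{1/2}\,|d_+|}{(|d_+||d_-||d_0|)^{p/2}}\,P^\perp_{d_+}.$$

*O'Hara's energy.* Take $z=(w,\theta_1,\theta_2)\in[-\frac12,\frac12]\times[0,1]^2$, $r=|w|$ and $d\mu=|w|^{-\alpha}dw\,d\theta_1d\theta_2$. Put
$$a_i=\gamma'(x+\theta_iw),\qquad d=|\gamma[x,x+w]|,\qquad l=\int_0^1|\gamma'(x+\theta w)|\,d\theta .$$
Then
$$l^2-d^2=\frac12\iint|a_1||a_2|\,|A(a_1-a_2)|^2d\theta_1d\theta_2,\qquad A=\frac1{|a_1|}\Big(I-\frac{a_2(a_1+a_2)^T}{|a_2|(|a_1|+|a_2|)}\Big),$$
because $A(a_1-a_2)=a_1/|a_1|-a_2/|a_2|$. The function $h(d,l)=(d^{-\alpha}-l^{-\alpha})/(l^2-d^2)$ is positive and analytic on $(0,\infty)^2$. We take
$$R_\varphi=\varphi'(x+\theta_1w)-\varphi'(x+\theta_2w),\qquad M_\gamma=\big(\tfrac12h(d,l)|a_1||a_2||\gamma'(x)||\gamma'(x+w)|\big)^{1/2}A .$$
Then $B_\gamma(\gamma,\gamma)$ is $E^\alpha$ with $d_\gamma$ replaced by $|w|l$. Integrating the difference in $w$ gives
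$$Z=\lambda L+\frac1{\alpha-1}\int\big(2(L/2)^{1-\alpha}-L_+^{1-\alpha}-L_-^{1-\alpha}\big)\,ds_x,$$
where $L_\pm$ is the length of $\gamma$ between $x$ and $x\pm\frac12$.

The three cases share the following properties.

1. In polar coordinates $z=(r,\zeta)$ we have $d\mu=r^{1-2\sigma}dr\,d\mu_0(\zeta)$ with $\mu_0$ finite, and $\{r<\frac12\}\subset D\subset\{r\le\frac23\}$.
2. $R_\varphi(x,z)=\int\varphi'(x+ry)\,dm_\zeta(y)$, where $m_\zeta$ is a difference of two probability measures on $[-1,1]$, and $m_\zeta\ne0$ for almost every $\zeta$.
3. $M_\gamma$ arises from $\gamma'$ by bounded linear operations and by compositions with analytic functions. For $\gamma\in C^1_{ir}$, these functions are evaluated on compact subsets of their domains. So $\gamma\mapsto M_\gamma$ is analytic from $C^1_{ir}$ to $C(\mathbb T\times D)$. For the same reason $Z$ is analytic.
4. At $r=0$, the matrix $M_\gamma$ is a positive multiple of $P^\perp_{\gamma'(x)}$.

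The function $\varrho_\zeta(\xi)=\int e^{2\pi i\xi y}dm_\zeta(y)$ is entire, is not identically zero for almost every $\zeta$, and satisfies $|\varrho_\zeta(\xi)|\le C\min(1,|\xi|)$ on $\mathbb R$. By Plancherel's theorem and scaling,
$$\int_{\mathbb T}\int_{r<r_0}|R_\varphi|^2d\mu\,dx=4\pi^2\sum_{k\ne0}|k|^{2\sigma}|\hat\varphi(k)|^2\iint_{r<|k|r_0}|\varrho_\zeta(r)|^2r^{1-2\sigma}dr\,d\mu_0 . \tag{2.1}$$
Since $1<\sigma<2$, the last integral lies between two positive constants that depend on $r_0$ but not on $k$. Together with property 3, this proves (a).

For (b), property 4 and uniform continuity give $r_0\in(0,\frac12)$ and $c>0$, depending only on $\gamma$, such that
$$|M_\gamma\xi|\ge c\big(|P^\perp_{\gamma'(x)}\xi|-\tfrac18|\xi|\big)\ge c\big(\tfrac12|\xi|-|\xi\cdot\tau(x)|\big)\qquad\text{for }r<r_0,\ \xi\in\mathbb R^n.$$
If $\varphi\cdot\tau=0$, then $\varphi'\cdot\tau=-\varphi\cdot\tau'$. Therefore
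$$\varphi'(x+ry)\cdot\tau(x)=-\varphi(x)\cdot\tau'(x)+O(r\|\varphi\|_{C^1}).$$
As $m_\zeta$ has total mass zero, $|R_\varphi\cdot\tau(x)|\le Cr\|\varphi\|_{C^1}$. Since $\int_D r^2d\mu<\infty$, assertion (b) follows from (2.1). ∎

### 2.2. Derivatives of the Gradient

By Theorem 2.1, $F$ is analytic on $H^\sigma_{ir}$. We set $G(\gamma)=DF(\gamma)\in H^{-\sigma}$.

**Lemma 2.2.** *For $k\in\mathbb N$, the map $G$ is smooth from $H^{\sigma+k}_{ir}$ to $H^{k-\sigma}$. Let $\gamma$ range over a set on which $\|\gamma\|_\sigma$ and each derivative of $B$ and $Z$ are bounded. Then*
$$|D^2F(\gamma)[\varphi,\psi]-2B_\gamma(\varphi,\psi)|\le C\big(\|\varphi\|_{C^1}\|\psi\|_\sigma+\|\varphi\|_\sigma\|\psi\|_{C^1}\big). \tag{2.2}$$
*If $\gamma$ is smooth and $Y=(1+\|\gamma\|_{\sigma+k})^{1/k}$, then moreover*
$$\|G(\gamma)\|_{r-\sigma}\le CY^r\qquad\text{for }0\le r\le k, \tag{2.3}$$
$$|\langle\partial^kG(\gamma),\psi\rangle-2B_\gamma(\partial^k\gamma,\psi)|\le C\big(Y^{k-\eta}\|\psi\|_\sigma+Y^k\|\psi\|_{C^1}\big). \tag{2.4}$$

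*Proof.* When we differentiate $B_\gamma(\gamma,\gamma)$, at most two directions enter the slots of the bilinear form. The others act on its coefficients and are measured in $C^1$. This gives (2.2) and, for $j\ge2$,
$$|D^jF(\gamma)[\varphi_1,\dots,\varphi_j]|\le C\sum_{a<b}\|\varphi_a\|_\sigma\|\varphi_b\|_\sigma\prod_{i\ne a,b}\|\varphi_i\|_{C^1}. \tag{2.5}$$

Invariance of $F$ under shifts means that $G(\gamma(\cdot+h))=G(\gamma)(\cdot+h)$. If $\gamma\in H^{\sigma+k}$, the path $h\mapsto\gamma(\cdot+h)$ is of class $C^k$ in $H^\sigma$. Differentiating $k$ times at $h=0$ gives
$$\langle\partial^kG(\gamma),\psi\rangle=D^2F(\gamma)[\partial^k\gamma,\psi]+\sum_{j=2}^k\ \sum_{\substack{k_1+\dots+k_j=k\\ k_i\ge1}}c_{k_1\dots k_j}\,D^{j+1}F(\gamma)[\partial^{k_1}\gamma,\dots,\partial^{k_j}\gamma,\psi] \tag{2.6}$$
with combinatorial constants $c_{k_1\dots k_j}$. This proves the first assertion.

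For $1\le i\le k$, interpolation between $H^\sigma$ and $H^{\sigma+k}$ yields
$$\|\partial^i\gamma\|_\sigma\le CY^i,\qquad\|\partial^i\gamma\|_{C^1}\le CY^{i-\eta}.$$
Inserting these bounds into (2.5) and (2.6) proves (2.3) for integers $r$, and hence for all $r$ by interpolation. For $j\ge2$, the form $D^{j+1}F$ has at least three arguments, so each product in (2.5) contains a $C^1$-norm. Together with (2.2), this gives (2.4). ∎

### 2.3. The Flow of Graphs

Invariance under re-parameterization implies that $G(\gamma)\perp\gamma'$ for smooth $\gamma$, and we have $\nabla F=G/|\gamma'|$. We break this invariance by writing curves as graphs.

Let $\bar\gamma$ be a smooth curve and $\tau$ a smooth unit vector field. Let $\nu$ be a smooth $n\times(n-1)$ matrix whose columns form an orthonormal basis of $\tau^\perp$. Such a $\nu$ exists because oriented vector bundles over $\mathbb T$ are trivial. Put
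$$\gamma^u=\bar\gamma+\nu u,\qquad\mathcal V_r=\{u\in C^1(\mathbb T,\mathbb R^{n-1}):\|u\|_{C^1}<r\}.$$
If $\gamma=\gamma^u$ satisfies $\gamma'\cdot\tau>0$, then it has normal velocity $-\nabla F$ exactly if
$$\partial_tu=-b_u\,G(\gamma^u),\qquad b_u=\frac1{|\gamma'|}\,\nu^T\Big(I-\frac{\gamma'\tau^T}{\gamma'\cdot\tau}\Big). \tag{2.7}$$
Along smooth solutions,
$$\frac d{dt}F(\gamma^u)=-\int\frac{|G|^2}{|\gamma'|}\,dx. \tag{2.8}$$

**Lemma 2.3 (Charts).** *Let $\gamma_*\in C^1_{ir}$ have constant speed. One can choose $\bar\gamma,\tau,\nu$ and $\rho>0$ with the following properties. If $\gamma_*$ is smooth, one can take $\bar\gamma=\gamma_*$.*

*(i) The map $\Psi(x,v)=\bar\gamma(x)+\nu(x)v$ embeds $\mathbb T\times\overline{B}_{2\rho}$. The re-parameterizations of the curves $\gamma^u$, $u\in\mathcal V_\rho$, form an open neighborhood $\mathcal W$ of $\gamma_*$ in $C^1_{ir}$.*

*(ii) On $\{\gamma^u:u\in\mathcal V_{2\rho}\}$, each derivative of $B$ and $Z$ is bounded, and $\gamma'\cdot\tau\ge c>0$.*

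*(iii) For $u,\tilde u\in\mathcal V_{2\rho}$ with $u$ smooth, and for $v\in H^\sigma$,*
$$B_{\gamma^{\tilde u}}(\nu v,\nu v)\ge c\|v\|_\sigma^2-C\|v\|_0^2, \tag{2.9}$$
$$B_{\gamma^{\tilde u}}(\nu v,b_u^Tv)\ge c\|v\|_\sigma^2-C\|v\|_0^2-C\|u\|_{\sigma+1}^2\|v\|_\infty^2. \tag{2.10}$$

*Proof.* Let $\ell=|\gamma_*'|$, and let $c_0$ be the constant of Theorem 2.1(b) at $\gamma_*$. Choose $\delta\le\frac14$ so small that the $C^1$-ball $\mathcal B$ of radius $\ell\delta$ about $\gamma_*$ lies in $C^1_{ir}$ and satisfies:

- each derivative of $B$ and $Z$ is bounded on $\mathcal B$;
- $\|B_\gamma-B_{\gamma_*}\|\le c_0/2$ on $\mathcal B$;
- $12\,\delta\, C_\sigma\sup_{\mathcal B}\|B_\gamma\|\le c_0/8$, with $C_\sigma$ from (A.2).

Next choose $\tau$ with $|\tau-\gamma_*'/\ell|\le\delta$, and then choose $\nu$.

By the inverse function theorem, $(x,v)\mapsto\gamma_*(x)+\nu(x)v$ is a $C^1$ embedding of $\mathbb T\times\overline B_{2\rho}$ for small $\rho$. We also require $\|\nu u\|_{C^1}<\ell\delta/2$ on $\mathcal V_{2\rho}$. If $\bar\gamma$ is close enough to $\gamma_*$ in $C^1$, then $\Psi$ is an embedding too, $\gamma^u\in\mathcal B$ for all $u\in\mathcal V_{2\rho}$, and $\Psi^{-1}\circ\gamma_*$ is $C^1$-close to $x\mapsto(x,0)$. Being a graph of $C^1$-norm less than $\rho$ is an open condition. This gives (i) and (ii).

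Put $\varphi=\nu v$. For $\tilde\gamma\in\mathcal B$ we have
$$B_{\tilde\gamma}(\varphi,\varphi)\ge\tfrac{c_0}2\|\varphi\|_\sigma^2-C\|\varphi\|_{C^1}^2,$$
and (2.9) follows by interpolation. Now let $\gamma=\gamma^u$. Since $\varphi\cdot\tau=0$,
$$\ell\, b_u^Tv=\varphi+m\varphi,\qquad m=\Big(\frac\ell{|\gamma'|}-1\Big)I-\frac{\ell\,\tau(\gamma'-\ell\tau)^T}{|\gamma'|\,(\gamma'\cdot\tau)} .$$
From $|\gamma'-\ell\tau|\le2\ell\delta$ we get $|m|\le12\delta$. By (A.2) and (A.3),
$$\|m\varphi\|_\sigma\le12\delta C_\sigma\|\varphi\|_\sigma+C(1+\|u\|_{\sigma+1})\|\varphi\|_\infty .$$
The choice of $\delta$ and Young's inequality give (2.10). ∎

We call these data a *chart*. The next estimate is used for both short and long time existence.

**Proposition 2.4.** *Fix a chart, an integer $k\ge2$, and $\Lambda>0$. Every smooth $u\in\mathcal V_{2\rho}$ with $\|u\|_\sigma\le\Lambda$ satisfies*
$$\big\langle\partial^k\big(b_uG(\gamma^u)\big),\partial^ku\big\rangle\ge c\|u\|_{\sigma+k}^2-C .$$

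*Proof.* Write $\gamma=\gamma^u$, $b=b_u$, $G=G(\gamma)$ and $v=\partial^ku$. Let $Y$ be as in Lemma 2.2, so that $Y^k$ is comparable to $1+\|u\|_{\sigma+k}$ and to $1+\|v\|_\sigma$. Interpolation and (A.3) give
$$\|v\|_{C^1}\le CY^{k-\eta},\qquad\|v\|_\infty\le CY^{k-1-\eta},\qquad\|\partial b\|_\infty\le CY^{1-\eta},$$
$$\|b\|_r\le CY^{r+1-\sigma}\qquad\text{for }\sigma-1\le r\le\sigma+k-1 .$$
By the Leibniz rule, the left-hand side in the proposition equals $\sum_{i=0}^k\binom kiI_i$, where
$$I_i=\langle\partial^{k-i}G,(\partial^ib)^Tv\rangle .$$

For $i\ge2$, estimate (2.3) gives
$$|I_i|\le C\|G\|_{k-i}\|b\|_i\|v\|_\infty\le CY^{k-i+\sigma}\,Y^{i+1-\sigma}\,Y^{k-1-\eta}=CY^{2k-\eta}.$$
For $i=1$, estimates (2.3) and (A.2) give
$$|I_1|\le C\|G\|_{k-1-\sigma}\big(\|\partial b\|_\infty\|v\|_\sigma+\|b\|_{\sigma+1}\|v\|_\infty\big)\le CY^{2k-\eta}.$$
For $i=0$, we have
$$\|b^Tv\|_\sigma\le CY^k,\qquad\|b^Tv\|_{C^1}\le CY^{k-\eta},\qquad\|\partial^k\gamma-\nu v\|_\sigma\le CY^{k-1}.$$
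Thus (2.4) and (2.10) yield
$$I_0\ge2B_\gamma(\nu v,b^Tv)-CY^{2k-\eta}\ge c\|v\|_\sigma^2-CY^{2k-\eta}.$$
Since $\eta>0$, Young's inequality absorbs all error terms. ∎

**Theorem 2.5 (Short time existence for smooth data).** *For every smooth $u_0\in\mathcal V_{2\rho}$, equation (2.7) has a smooth solution with $u(0)=u_0$ on some interval $[0,T]$.*

*Proof.* Let $P_N$ be the orthogonal projection onto the trigonometric polynomials of degree at most $N$. For large $N$, consider the ordinary differential equation
$$\partial_tu_N=-P_N\big(b_{u_N}G(\gamma^{u_N})\big),\qquad u_N(0)=P_Nu_0 .$$
Fix a closed $H^\sigma$-ball about $u_0$ that is contained in $\mathcal V_{2\rho}$. As long as $u_N$ stays in this ball, Proposition 2.4 gives
$$\frac d{dt}\|\partial^ku_N\|_0^2\le C_k\qquad\text{for all }k\ge2 .$$
So for $t\le1$ all Sobolev norms of $u_N$ are bounded independently of $N$. By (2.3), so are those of $\partial_tu_N$. Hence $u_N$ stays in the ball for a time independent of $N$.

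By the Arzelà–Ascoli theorem, a subsequence converges in $C([0,T],H^k)$ for every $k$ to a solution of (2.7). Smoothness in time follows from the equation and the first assertion of Lemma 2.2. ∎

## 3. Long Time Existence

The aim of this section is the following result.

**Theorem 3.1.** *The existence and uniqueness assertions of Theorem 1.1 hold. If $F(\gamma_0)\le M$, then for $t\ge1$ the constant speed parameterization of $\gamma_t$ has derivatives of each order $k\ge1$ bounded by $C(k,M)$.*

We first show that finitely many charts suffice to describe a sublevel set of $F$. We then show that, in each chart, the lifetime and the smoothing of a solution depend only on its energy.

### 3.1. Coercivity of the Energy

We use the following published estimates. For each $M$ there is $C$ such that every $\gamma\in C^1_{ir}$ with $|\gamma'|=1$ and $E(\gamma)\le M$ satisfies
$$\|\gamma'\|_{\sigma-1}\le C,\qquad\operatorname{dist}_{\mathbb T}(x,y)\le C|\gamma(x)-\gamma(y)| . \tag{3.1}$$
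These are the energy space theorems and the uniform bi-Lipschitz estimates of [2] for $\mathrm{TP}^p$ and of [3] for $\mathrm M^p$. For $E^\alpha$ they are contained in [1, Section 3.1] and [19].

**Lemma 3.2.** *Let $M>0$.*

*(a) The smooth constant speed curves with $\gamma(0)=0$ and $F(\gamma)\le M$ form a relatively compact subset of $C^1_{ir}$.*

*(b) In every chart, each smooth $u\in\mathcal V_{2\rho}$ with $F(\gamma^u)\le M$ satisfies $\|u\|_\sigma\le\Lambda(M)$.*

*Proof.* We have $L\le M/\lambda$ and $E(\gamma/L)=L^{2\sigma-3}E(\gamma)\le C$. By (3.1) and $\sigma>\frac32$, the curves $\gamma/L$ are relatively compact in $C^1_{ir}$.

The energy of curves of length one has a positive lower bound. Otherwise, compactness and Fatou's lemma would produce a closed embedded $C^1$ curve of energy zero, and such a curve would lie on a line. So $L$ is bounded below as well, and (a) follows.

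For (b), let $\gamma=\gamma^u$. As $B_\gamma$ is semidefinite,
$$B_\gamma(\nu u,\nu u)\le2B_\gamma(\gamma,\gamma)+2B_\gamma(\bar\gamma,\bar\gamma)\le2M+C .$$
Now apply (2.9). ∎

### 3.2. Smoothing and Uniqueness

**Proposition 3.3.** *Fix a chart and $M>0$. Consider solutions of (2.7) on $[0,T]$, $T\le1$, that are smooth for $t>0$ and continuous in $C^1$ up to $t=0$. Assume that they lie in $\mathcal V_{2\rho}$ and satisfy $F\le M$ for $t>0$. Any two such solutions $u,\tilde u$ satisfy*
$$\|u(t)-u(s)\|_{C^1}\le C|t-s|^{\eta/(2\sigma)}, \tag{3.2}$$
$$\|u(t)\|_r\le C_r\,t^{-(r-\sigma)/(2\sigma)}\qquad\text{for }r\ge\sigma, \tag{3.3}$$
$$\|u(t)-\tilde u(t)\|_0\le C\|u(0)-\tilde u(0)\|_0 . \tag{3.4}$$
*Furthermore, there is $T>0$, depending only on the chart and $M$, such that a solution of this kind exists on $[0,T]$ whenever $u(0)\in\mathcal V_\rho$ is a $C^1$-limit of smooth functions with $F\le M$.*

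*Proof.* By Lemma 3.2(b), $\|u(t)\|_\sigma\le\Lambda$. From (2.8) and $|\partial_tu|\le C|G|$ we get $\|u(t)-u(s)\|_0\le C|t-s|^{1/2}$. Interpolation gives (3.2).

For an integer $k\ge2$ let $y=\|\partial^ku\|_0^2$. Interpolation gives $y\le C\|u\|_{\sigma+k}^{2(k-\sigma)/k}$. So Proposition 2.4 implies
$$y'\le-c\,y^{k/(k-\sigma)}+C .$$
Hence $y(t)\le Ct^{-(k-\sigma)/\sigma}$, whatever the initial value. This proves (3.3) for $r=k$, and then for all $r\ge\sigma$ by interpolation. In view of (2.3), we obtain in particular
$$h(t):=1+\|u(t)\|_{\sigma+1}\le Ct^{-1/(2\sigma)},\qquad g(t):=\|G(\gamma^{\tilde u(t)})\|_0\le Ct^{-1/2}.$$

Let $v=u-\tilde u$ and $u_\theta=\tilde u+\theta v$. Then
$$\frac12\frac d{dt}\|v\|_0^2=-\int_0^1D^2F(\gamma^{u_\theta})[\nu v,b_u^Tv]\,d\theta-\big\langle(b_u-b_{\tilde u})G(\gamma^{\tilde u}),v\big\rangle .$$
We have $|b_u-b_{\tilde u}|\le C(|v|+|v'|)$ and
$$\|b_u^Tv\|_\sigma\le C(\|v\|_\sigma+h\|v\|_\infty),\qquad\|b_u^Tv\|_{C^1}\le C(\|v\|_{C^1}+h\|v\|_\infty).$$
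Therefore (2.2) and (2.10) give
$$\frac12\frac d{dt}\|v\|_0^2\le-c\|v\|_\sigma^2+C\|v\|_0^2+Ch^2\|v\|_\infty^2+Cg\,\|v\|_1\|v\|_\infty .$$
By (A.1), interpolation and Young's inequality,
$$\frac d{dt}\|v\|_0^2\le C\Big(1+h^{\frac{4\sigma}{2\sigma-1}}+g^{\frac{4\sigma}{4\sigma-3}}\Big)\|v\|_0^2\le C\Big(t^{-\frac2{2\sigma-1}}+t^{-\frac{2\sigma}{4\sigma-3}}\Big)\|v\|_0^2 .$$
Both powers of $t$ are integrable at $0$ because $\sigma>\frac32$. Gronwall's lemma proves (3.4).

For smooth $u(0)\in\mathcal V_\rho$, estimate (3.2) keeps the solution of Theorem 2.5 in $\mathcal V_{3\rho/2}$ up to a time $T$ that depends only on the chart and $M$. By (3.3), the solution can be continued up to that time. For general $u(0)$ we approximate and pass to the limit, using (3.2)–(3.4). ∎

### 3.3. Proof of Long Time Existence

*Proof of Theorem 3.1.* Choose a chart with $\gamma_0\in\mathcal W$, and approximate $\gamma_0$ in $H^\sigma$ by smooth curves. Their energies converge to $F(\gamma_0)$, and their graph functions converge in $C^1$. Proposition 3.3 gives a solution for a short time, with energy at most $F(\gamma_0)$.

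Every solution of bounded energy that attains $\gamma_0$ is initially a graph in this chart. So (3.4) gives uniqueness of the family of images for a short time. Applying (3.4) again at later times gives uniqueness for as long as both solutions exist.

By Lemma 3.2(a), there are finitely many charts whose sets $\mathcal W$ contain a translate of every smooth curve with $F\le M$. Let $T_0\le1$ be the least of their existence times. From any positive time the solution can be continued for the time $T_0$, so it exists forever. For $t\ge1$, we apply (3.3) in a chart that contains a translate of $\gamma_{t-T_0}$. This gives the asserted bounds.

So far we have prescribed only the normal velocity. In a chart, put
$$\xi=\frac{\nu\partial_tu\cdot(\gamma^u)'}{|(\gamma^u)'|^2},\qquad\partial_t\chi=-\xi(t,\chi). \tag{3.5}$$
If $\chi$ starts from a diffeomorphism, then $\gamma^u\circ\chi$ solves (1.1). Two parameterizations of one family that both have purely normal velocity differ by a time-independent diffeomorphism. So the local solutions can be glued together, and uniqueness holds as stated. ∎

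**Remark 3.4.** By (3.2), (3.4) and interpolation, the unparameterized solution depends continuously in $C^1$ on $t\ge0$ and on smooth initial curves with $F\le M$. For $t\ge1$, the uniform bounds imply that its energy depends continuously on these data as well.

## 4. Asymptotics of the Flow

### 4.1. Łojasiewicz–Simon Gradient Estimate

We use the following form of Simon's inequality [20]; see [7, Corollary 3.11] or [11]. Let $f$ be real analytic near $0$ in $H^\sigma$, with $Df(0)=0$. Suppose that $D^2f(0):H^\sigma\to H^{-\sigma}$ is Fredholm of index zero. Then there is $\theta\in(0,\frac12)$ such that $|f(u)-f(0)|^{1-\theta}\le C\|Df(u)\|_{-\sigma}$ near $0$.

**Theorem 4.1.** *Let $\bar\gamma$ be a smooth critical point of constant speed, and consider a chart centered at $\bar\gamma$. There is $\theta\in(0,\frac12)$ such that, for all smooth $u$ with $\|u\|_\sigma$ small,*
$$|F(\gamma^u)-F(\bar\gamma)|^{1-\theta}\le C\|G(\gamma^u)\|_0 .$$

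*Proof.* The function $f(u)=F(\gamma^u)$ is analytic, and $Df(u)=\nu^TG(\gamma^u)$. By (2.2), (2.9) and interpolation,
$$D^2f(0)[v,v]\ge c\|v\|_\sigma^2-C\|v\|_0^2 .$$
By the Lax–Milgram lemma, $D^2f(0)$ is an isomorphism up to a multiple of the compact inclusion $H^\sigma\to H^{-\sigma}$. So it is Fredholm of index zero. ∎

### 4.2. The Flow Near Critical Points

The next lemma corresponds to [1, Theorem 1.2]. For use in Section 5, we allow the energy to drop slightly below the critical level.

**Lemma 4.2.** *Let $\bar\gamma$ be as in Theorem 4.1 and let $M>0$. For every small $\varepsilon>0$ there is $\varepsilon'\in(0,\varepsilon)$ with the following property. Suppose that a solution with $F(\gamma_0)\le M$ is, at a time $t_1\ge1$, the graph of some $u(t_1)\in\mathcal V_{\varepsilon'}$. Then it remains the graph of some $u(t)\in\mathcal V_\varepsilon$ for as long as $F(\gamma_t)\ge F(\bar\gamma)-\varepsilon'$.*

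*Proof.* While $u(t)\in\mathcal V_\varepsilon$, Theorem 3.1 bounds every norm $\|u(t)\|_k$ by a constant that depends only on $k$, $M$ and the chart. By interpolation, Theorem 4.1 applies to $u(t)$ if $\varepsilon$ is small.

Put $f(t)=F(\gamma_t)-F(\bar\gamma)$. By (2.8),
$$-f'\ge c\|G\|_0^2\ge c|f|^{1-\theta}\|G\|_0 . \tag{4.1}$$
If $f$ vanishes on an interval, so does $G$. Integrating separately over $\{f>0\}$ and $\{f<0\}$, we obtain
$$\|u(t)-u(t_1)\|_0\le C\int_{t_1}^t\|G\|_0\,dt'\le C\big(|f(t_1)|^\theta+(\varepsilon')^\theta\big).$$
By interpolation, $\|u(t_1)\|_\sigma$ tends to zero with $\varepsilon'$, and hence so does $f(t_1)$. Interpolating once more, we get $\|u(t)\|_{C^1}\le\varepsilon/2$ if $\varepsilon'$ is small. So the solution cannot leave $\mathcal V_\varepsilon$. ∎

### 4.3. Completion of the Proof of Theorem 1.1

By (2.8), there are times $t_j\to\infty$ with $\|\nabla F(\gamma_{t_j})\|_{L^2(ds)}\to0$. By Theorem 3.1 and Lemma 3.2, a subsequence of the $\gamma_{t_j}$ converges smoothly, after translation and re-parameterization, to an embedded critical point $\bar\gamma$. Clearly $F(\gamma_t)\ge F(\bar\gamma)$ for all $t$.

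Fix a large $j$ and translate the whole solution accordingly. Lemma 4.2 shows that $\gamma_t$ is a graph $u(t)\in\mathcal V_\varepsilon$ for all $t\ge t_j$. Moreover, (4.1) holds for these times with $f\ge0$. Thus $-f'\ge cf^{2-2\theta}$, and so $f(t)\le Ct^{-1/(1-2\theta)}$.

To control all derivatives, we give up a little in the exponent, as Colding and Minicozzi do in [8]. Choose $\kappa\in(0,1)$ such that $\theta':=1-(1-\theta)(1+\kappa)>0$. All norms of $\partial_tu$ are bounded. Hence, by interpolation and Theorem 4.1,
$$\|\partial_tu\|_{C^k}\le C_k\|G\|_0^{1-\kappa}\le C_k\,(-f')\,f^{\theta'-1}$$
wherever $f>0$. If $f$ reaches zero, the solution is stationary from then on. It follows that
$$\int_t^\infty\|\partial_tu\|_{C^k}\,dt'\le C_kf(t)^{\theta'}\le C_kt^{-a},\qquad a=\frac{\theta'}{1-2\theta}.$$

The vector field $\xi$ in (3.5) satisfies the same bound. By Gronwall's lemma, $\chi$ converges in every $C^k$, at the same rate, to a diffeomorphism. So $\gamma_t=\gamma^u\circ\chi$ converges as claimed. The limit is embedded because it lies in the chart, and it is critical by the choice of the $t_j$. ∎

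## 5. Critical Knots in a Given Knot Class

Let $K\subset\mathbb R^3$ be a non-trivial smooth knot. Let $\mathcal X$ be the space of smooth unparameterized knots isotopic to $K$, with the $C^1$-topology, and let $\Phi_t$ denote the flow on $\mathcal X$. We argue in the manner of Lusternik and Schnirelmann.

Let $\Omega\subset S^3$ be the compact exterior of $K$, and let $\Pi=\pi_1(\Omega)$. We recall from [6] that $\Pi$ is torsion free and contains $\mathbb Z^2$. Its center is trivial unless $K$ is a torus knot. For the $(p,q)$-torus knot, the quotient of $\Pi$ by its center is $\mathbb Z/p*\mathbb Z/q$.

The first lemma moves the point at infinity through the knot complement, a construction that appears in the work of Budney and Cohen [5].

**Lemma 5.1.** *There is a continuous map $h:\Omega\to\mathcal X$ such that $F\circ h$ is bounded and the kernel of $h_*:\Pi\to\pi_1(\mathcal X)$ is central.*

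*Proof.* Identify $S^3=\mathbb R^3\cup\{\infty\}$ with the unit quaternions so that $\infty=1$, and put $h(y)=y^{-1}K$. This is a compact smooth family of knots in $\mathbb R^3$, so $F\circ h$ is bounded.

The complements $S^3\setminus\Gamma$, $\Gamma\in\mathcal X$, form a locally trivial bundle over $\mathcal X$ with the section $\infty$. Monodromy therefore defines an action of $\pi_1(\mathcal X)$ on $\Pi$. The pull-back of this bundle under $h$ is trivialized by $z\mapsto yz$, which turns the section into $y\mapsto y$. Consequently $h_*(g)$ acts as conjugation by $g^{\pm1}$. So if $h_*(g)$ is trivial, then $g$ is central. ∎

For $\Gamma\in\mathcal X$, take a chart centered at $\Gamma$ and let $\mathcal C_\varepsilon$ be the set of smooth graphs with $u\in\mathcal V_\varepsilon$. For $\varepsilon\le\rho$, these sets are open and contractible, and they form a neighborhood base at $\Gamma$. Let $\mathcal N_\varepsilon(\Gamma)$ be the set of knots in $\mathcal X$ that are congruent to an element of $\mathcal C_\varepsilon$.

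**Lemma 5.2.** *If $\varepsilon$ is small, every loop in $\mathcal N_\varepsilon(\Gamma)$ has finite order in $\pi_1(\mathcal X)$.*

*Proof.* The group $S$ of isometries that preserve $\Gamma$ is compact. It is finite, since otherwise it would contain all rotations about an axis and $\Gamma$ would be a round circle.

As $\varepsilon\to0$, the isometries $g$ with $g\mathcal C_\varepsilon\cap\mathcal C_\varepsilon\neq\emptyset$ approach $S$. So, for small $\varepsilon$, every such $g$ satisfies $g\mathcal C_\varepsilon\subset\mathcal C_\rho$, and a path of isometries moves $\Gamma$ to $g\Gamma$ within $\mathcal C_\rho$.

Cut a given loop into arcs $\alpha_j\subset g_j\mathcal C_\varepsilon$. Join the initial point of $\alpha_j$ to $g_j\Gamma$ inside $g_j\mathcal C_\varepsilon$, and join $g_j\Gamma$ to $g_{j+1}\Gamma$ by a path of isometries as above. Each of the resulting quadrilaterals lies in the contractible set $g_j\mathcal C_\rho$.

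The loop is therefore freely homotopic to a loop $t\mapsto g(t)\Gamma$ with $g(1)\in g(0)S$. As $S$ is finite, some power of this loop comes from a loop in the isometry group. The fundamental group of the isometry group is $\mathbb Z/2$, and the claim follows. ∎

*Proof of Theorem 1.2.* Among the dilates of a curve, at most one is critical for $F$, because $E$ is homogeneous of negative degree. So similar critical knots are congruent.

Suppose that the critical knots in $\mathcal X$ form finitely many congruence classes, represented by $\Gamma_1,\dots,\Gamma_N$. Let $M=\sup F\circ h$. Choose $\varepsilon$ as in Lemma 5.2 and $\varepsilon'$ as in Lemma 4.2, simultaneously for all $\Gamma_i$. Call a time $t\ge1$ *$i$-good for $y\in\Omega$* if
$$\Phi_th(y)\in\mathcal N_{\varepsilon'}(\Gamma_i)\qquad\text{and}\qquad F(\Phi_th(y))>F(\Gamma_i)-\varepsilon' .$$
By Remark 3.4, this is an open condition on $(t,y)$. Hence the set $U_i$ of points that have an $i$-good time is open. By Theorem 1.1, the sets $U_1,\dots,U_N$ cover $\Omega$.

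By Lemma 4.2, we have $\Phi_th(y)\in\mathcal N_\varepsilon(\Gamma_i)$ for every $t$ between two $i$-good times. Using a partition of unity, we thus find a continuous function $t_i:U_i\to[1,\infty)$ with
$$\Phi_{t_i(y)}h(y)\in\mathcal N_\varepsilon(\Gamma_i)\qquad\text{for all }y\in U_i .$$
The flow is a homotopy from $h|_{U_i}$ to this map. By Lemmata 5.1 and 5.2, every loop in $U_i$ has finite order in $\Pi$ modulo its center. This quotient contains elements of infinite order, so $N\ge2$.

Now let $K$ not be a torus knot, and suppose that $N=2$. The center of $\Pi$ is trivial and $\Pi$ is torsion free. So every loop in $U_1$ or in $U_2$ is contractible in $\Omega$.

This forces $\Pi$ to be free, by an argument that goes back to Fox [13]. The components of the preimages of $U_1$ and $U_2$ cover the universal covering space of $\Omega$. Their nerve is a connected bipartite graph, and it is a tree because the covering space is simply connected. The group $\Pi$ acts freely on this tree and is therefore free. This contradicts $\mathbb Z^2\subset\Pi$. Hence $N\ge3$. ∎

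## Appendix A. Interpolation and Product Estimates

Besides the interpolation inequality
$$\|v\|_{(1-\vartheta)r_0+\vartheta r_1}\le\|v\|_{r_0}^{1-\vartheta}\|v\|_{r_1}^\vartheta,\qquad\vartheta\in[0,1],$$
we use the following standard estimates on $\mathbb T$; see [12, Chapter 2] or [21, Chapter 13]. For vector or matrix valued functions,
$$\|v\|_\infty\le C\|v\|_0^{1-1/(2\sigma)}\|v\|_\sigma^{1/(2\sigma)}, \tag{A.1}$$
$$\|vw\|_\sigma\le C_\sigma\big(\|v\|_\infty\|w\|_\sigma+\|v\|_\sigma\|w\|_\infty\big), \tag{A.2}$$
where $C_\sigma$ depends only on $\sigma$ and $n$. If $\Theta$ is smooth near a fixed compact set that contains the graph of $v$, then for $r>0$
$$\|\Theta(\cdot,v)\|_r\le C(1+\|v\|_r). \tag{A.3}$$
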